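\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{res}{Result}
\newtheorem{hyp}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\par\medskip\noindent\textbf{Q.E.D.}}

\title{The Efficiency Bound for Regressions on Value-Added}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Researchers often regress students' long-run outcomes on estimated teacher value-added (VA). Deeb (2021) derived the asymptotic variance of the usual estimator and lowered it by optimal GMM. Under the same identifying assumptions, which allow VA to drift and students to sort on observables, I find the smallest variance that any estimator can achieve. It is the exact local minimax bound at every distribution in the model, with no conditions on densities or supports. I construct an estimator that attains it, with valid standard errors, when the data have more than four moments. With exactly four moments the bound is still sharp, but in general no single estimator attains it everywhere. The gain over optimal GMM can be arbitrarily large.
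\end{abstract}

\section{Introduction}

Many studies ask whether teachers who raise test scores also improve their students' later outcomes, and answer by regressing those outcomes on estimated value added (VA) \citep{chetty}. \citet{deeb} gave primitive assumptions for this practice. His Theorem 1 derives the asymptotic variance $\sigma^2$ of the usual multi-step OLS estimator. His Theorem 2 lowers it to $\sigma_*^2$ by optimal GMM, with other years' test scores as instruments. These theorems leave open how precisely the coefficient can be estimated. I answer that question under the same identifying assumptions.

The argument starts from the residual $U_t$ obtained by subtracting from the year $t$ outcome the coefficient times the year $t$ score, both net of covariates. VA cancels from $U_t$. If the errors are independent across years, so are these residuals, and this gives infinitely many moment conditions that the existing estimators ignore. The main difficulty is to show that nothing else has been missed, since the assumptions restrict latent variables.

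I have four findings. First, a regularized GMM estimator based on these conditions and on a finite list of linear and quadratic moments is asymptotically normal with variance $V\le\sigma_*^2\le\sigma^2$. Its confidence intervals are valid locally uniformly (Theorem \ref{thm:upper}).

Second, $V$ cannot be improved (Theorem \ref{thm:lower}). It is the semiparametric efficiency bound at distributions with suitable densities, and the exact local minimax variance at every distribution in the model. This holds for pairwise independent errors, as in \citet{deeb}, and for every other order of independence, from none to mutual.

Third, attaining the bound everywhere requires a moment of some order above four, and this requirement cannot be dropped (Result \ref{res:four}).

Finally, I compute $V$ in leading cases (Result \ref{res:closed}). The ratio $\sigma_*^2/V$ is unbounded. With the variances and panel length of Deeb's simulation design and no sorting, $V$ is at least $44\%$ below $\sigma_*^2$.

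This paper is related to three literatures. The first studies regressions on VA. \citet{cgk} show that the classical measurement error correction is efficient when each teacher has one Gaussian measurement with known variance. Their model is locally just identified, whereas Deeb's has infinitely many overidentifying restrictions. \citet{xie} and \citet{huang} let the number of measurements per teacher grow. Here that number is fixed, the noise distribution is unknown, and VA changes over time.

The second uses internal instruments. \citet{gh} and \citet{xsp} combine finitely many linear instruments in panels with measurement error. With many instruments, LIML-type estimators gain precision by removing from the first-stage error its linear projection on the structural error \citep{hausman,kolesar}. The instrument in Result \ref{res:closed} is a nonparametric version of that correction.

The third concerns efficiency under restrictions on observed variables \citep{chamberlain,newey,hp}. My estimator uses the regularization of \citet{cf}. It encodes independence through characteristic functions, following \citet{poirier} and, in kernel form, \citet{gretton}. Proving a minimax bound through tractable nearby distributions is an idea of \citet{chamberlain}. The new steps are to find all the moment conditions implied by the latent restrictions, and to approximate any distribution in the model by tractable ones without lowering $V$ in the limit.

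Section 2 states the model and the results, and Section 3 concludes. Proofs are in the appendix.

\section{Using Value Added Efficiently as an Explanatory Variable}

\subsection{Setup}

I observe $J$ teachers over $T\ge2$ years. As in Deeb's theorems, the data are class averages and only $J$ grows. Dropping the teacher index, the $T$-vectors of scores and long-run outcomes satisfy
\[
R^{obs}=X\beta_0+\mu+\epsilon,\qquad Y^{obs}=X\beta_0^Y+\kappa_0\mu+\eta .
\]
Here $X$ is a $T\times K$ matrix of covariates with rows $X_t'$, and $\mu_t$ is VA in year $t$. The researcher observes $Z=(X,R^{obs},Y^{obs})$ and wants to learn $\kappa_0$. Let $\ddot X$ be $X$ minus its average over years.

Put $\gamma_0=\beta_0^Y-\kappa_0\beta_0$. For $\theta=(\beta,\gamma,\kappa)$ define
\[
R(\theta)=R^{obs}-X\beta,\qquad U(\theta)=Y^{obs}-\kappa R^{obs}-X\gamma .
\]
At the true value $\theta_0$ these residuals are $R=\mu+\epsilon$ and $U=\eta-\kappa_0\epsilon$.

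\subsection{Identification}

Fix an integer $1\le k\le T$ and a number $q\ge4$. Let $\mathcal S$ be the space of symmetric $T\times T$ matrices or, if VA is assumed stationary, the space of symmetric Toeplitz matrices. Let $\mathcal S^\perp$ be its orthogonal complement among symmetric matrices.

\begin{hyp}\label{h1}~
\begin{enumerate}
\item $\E[\epsilon\mid\mu]=0$.
\item $\E[\eta_t\mid\mu_s]=0$ for $s\ne t$.
\item $\E[\epsilon_s\epsilon_t]=\E[\epsilon_s\eta_t]=0$ for $s\neq t$, and any $k$ of the pairs $(\epsilon_t,\eta_t)$ are mutually independent.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{h2}~
\begin{enumerate}
\item $\E[\ddot X'\ddot X]+\E[X]'\E[X]$ is invertible.
\item $\E[\mu_s\mu_t]\ne0$ for some $s\ne t$.
\item $\E[\ddot X'\mu]=\E[\ddot X'\epsilon]=\E[\ddot X'\eta]=0$.
\item $\E[\mu]=0$ and $\E[\mu\mu']\in\mathcal S$.
\item $(X,\mu,\epsilon,\eta)$ is i.i.d.\ across teachers and has finite moments of order $q$.
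\end{enumerate}
\end{hyp}

With $k=2$, Assumption \ref{h1} is Deeb's Assumption 1 for class averages. The choice $k=T$ imposes mutual independence. The choice $k=1$ lets $\eta_t$ be serially correlated, as it is when teachers have lasting effects on outcomes that are unrelated to their VA. Points 1 and 2 of Assumption \ref{h2} follow from his rank conditions, and Point 1 also allows an intercept. Points 3 and 4 are his orthogonality conditions and normalization, with stationarity optional.

Let $\mathcal P$ be the set of distributions of $Z$ generated under these assumptions. I use two sets of moments. The first is the finite vector
\[
m_0=\big(R,\ U,\ \ddot X'R,\ \ddot X'U,\ (R_sU_t)_{s\ne t},\ (R'AR)_A\big),
\]
where $A$ runs over a basis of the matrices in $\mathcal S^\perp$ with zero diagonal.

For the second set, let $H_1$ be the $L^2$ space of the standard normal distribution. Let $\Phi(u)\in H_1$ be the function $x\mapsto\cos(xu)+\sin(xu)$, so that $\ip{\Phi(u)}{\Phi(v)}=e^{-(u-v)^2/2}$. For $c=(c_1,\dots,c_T)\in H_1^T$ and each set of years $S$ with $2\le|S|\le k$, let
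\[
m_S=\bigotimes_{t\in S}\big(\Phi(U_t)-c_t\big).
\]
Stack $m_0$ and the $m_S$, evaluated at $R(\theta)$ and $U(\theta)$, into an element $m(Z,\theta,c)$ of the direct sum Hilbert space $H$. Let $c^0=(\E\Phi(U_t))_{t\le T}$, and write
\[
m=m(Z,\theta_0,c^0),\qquad G=\E[\nabla_\theta m(Z,\theta_0,c^0)],\qquad \Omega=\E[m\otimes m].
\]
With $G^*$ the adjoint of $G$ and $e=(0,\dots,0,1)'$, the bound is
\begin{equation}\label{eq:V}
V=V(P)=\inf\big\{\ip{a}{\Omega a}:\ a\in H,\ G^*a=e\big\}.
\end{equation}
I call $a$ feasible if $G^*a=e$.

\begin{res}\label{res:id}
For every $P\in\mathcal P$, $\theta_0$ is a smooth function of the first two moments of $Z$. Moreover $\E[m]=0$, $\E[\nabla_cm]=0$, and $G$ is injective. The variances in Theorems 1 and 2 of \citet{deeb}, when they are defined, satisfy $V\le\sigma_*^2\le\sigma^2$.
\end{res}

\subsection{Estimation and Inference}

\subsubsection{Asymptotic Distribution of the Estimator}

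The infimum in \eqref{eq:V} need not be attained, so I add a penalty $\lambda\|a\|^2$ with $\lambda>0$. The penalized minimizer and minimum are
\begin{equation}\label{eq:ridge}
a_\lambda=\Sigma^{-1}G(G^*\Sigma^{-1}G)^{-1}e,\qquad V_\lambda=e'(G^*\Sigma^{-1}G)^{-1}e,\qquad \Sigma=\Omega+\lambda I,
\end{equation}
and $V_\lambda\downarrow V$ as $\lambda\downarrow0$.

The estimator has three steps. In step one, compute $\widetilde\theta$ by applying the function in Result \ref{res:id} to sample moments. Set $\widehat c_t=J^{-1}\sum_j\Phi(U_{jt}(\widetilde\theta))$ and $\widehat m_j=m(Z_j,\widetilde\theta,\widehat c)$. In step two, obtain $\widehat a$ and $\widehat V$ from \eqref{eq:ridge} with $\lambda=\lambda_J$ and
\[
\widehat G=\frac1J\sum_j\nabla_\theta m(Z_j,\widetilde\theta,\widehat c),\qquad \widehat\Omega=\frac1J\sum_j\widehat m_j\otimes\widehat m_j .
\]
In step three, set
\[
\widehat\kappa=\widetilde\kappa-\frac1J\sum_j\ip{\widehat a}{\widehat m_j}.
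\]
All the inner products involved are explicit, and the main computation is to invert one $J\times J$ matrix.

Write $P_J\to P$ if $P_J\in\mathcal P$ converges weakly to $P$ and $\E_{P_J}\|Z\|^q\to\E_P\|Z\|^q$. This is convergence in the Wasserstein distance of order $q$. A loss $\ell$ is a bounded, continuous, nonnegative and nondecreasing function of $|x|$. The risk of an estimator $\check\kappa$ is
\[
\mathcal R_J(\check\kappa,P)=\E_P\,\ell\big(\sqrt J(\check\kappa-\kappa(P))\big).
\]
Let $N$ be a standard normal variable with quantiles $z_\alpha$.

\begin{thm}\label{thm:upper}
Let $q>4$ and $r=\min\{1/2,\,1-4/q\}$. Suppose $\lambda_J\to0$ and $J^r\lambda_J^{3/2}\to\infty$. Then for every $P\in\mathcal P$:
\begin{enumerate}
\item $\sqrt J(\widehat\kappa-\kappa_0)\rightsquigarrow\mathcal N(0,V)$, and $\widehat V\to V$ in probability.
\item Along every sequence $P_J\to P$, the interval $\widehat\kappa\pm z_{1-\alpha/2}(\widehat V/J)^{1/2}$ covers $\kappa(P_J)$ with probability at least $1-\alpha+o(1)$, and for every loss
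\begin{equation}\label{eq:risk}
\limsup_J\mathcal R_J(\widehat\kappa,P_J)\le\E\,\ell\big(\sqrt{V(P)}\,N\big).
\end{equation}
\end{enumerate}
If $q=4$ and $\lambda_J=\lambda$ is fixed, Point 2 holds with $V_\lambda$ in place of $V$.
\end{thm}

The choice $\lambda_J=1/\log J$ works for every $q>4$. The theorem allows discrete variables, a singular $\Omega$, and $V=0$.

\subsubsection{The Efficiency Bound}

Let $w_t=(\epsilon_t,U_t)$, and let $\nu$ be the distribution of $(X,\mu,w_1,\dots,w_T)$. Assumptions \ref{h1} and \ref{h2} are unchanged when $\eta$ is replaced by $U$. They therefore restrict $\nu$ and leave $\theta$ free. Write $P_{\theta,\nu}$ for the implied distribution of $Z$. Let $\nu^\circ$ be the product of the marginal distributions of $(X,\mu),w_1,\dots,w_T$.

I call $P=P_{\theta_0,\nu}\in\mathcal P$ \emph{interior} if:
\begin{enumerate}
\item[(a)] each $w_t$, and $\mu$ given $X$, has a continuous and everywhere positive Lebesgue density;
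\item[(b)] $\nu$ has a density with respect to $\nu^\circ$ that is bounded away from zero;
\item[(c)] $\theta\mapsto P_{\theta,\nu}$ is differentiable in quadratic mean at $\theta_0$.
\end{enumerate}
Condition (b) is of the kind used by \citet{brw}. Let $\mathcal M$ be the closure of $\{\ip{a}{m}:a\in H\}$ in $L^2(P)$.

\begin{res}\label{res:complete}
Let $P$ be interior, and let $f\in L^2(P)$ have mean zero. If $f$ is orthogonal to the score of every submodel of $\mathcal P$ through $P$ that holds $\theta$ fixed, then $f\in\mathcal M$.
\end{res}

Result \ref{res:complete} says that the list of moments is complete. Although Assumption \ref{h1} restricts conditional means, it does not make nonlinear functions of other years' scores, such as $R_s^2$, valid instruments for $U_t$.

\begin{thm}\label{thm:lower}
Let $q\ge4$.
\begin{enumerate}
\item At every interior $P$, the semiparametric efficiency bound for $\kappa_0$ is $V(P)$.
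\item For every $P\in\mathcal P$, every estimator $\check\kappa$ and every loss, there is a sequence $P_J\to P$ such that
\[
\liminf_J\mathcal R_J(\check\kappa,P_J)\ge\E\,\ell\big(\sqrt{V(P)}\,N\big).
\]
\end{enumerate}
\end{thm}

The two theorems, together with $V_\lambda\downarrow V$, give the exact local minimax risk.

\begin{cor}
For every $q\ge4$, every $P\in\mathcal P$ and every loss,
\[
\inf_{\check\kappa}\ \sup_{P_J\to P}\ \limsup_J\ \mathcal R_J(\check\kappa,P_J)=\E\,\ell\big(\sqrt{V(P)}\,N\big).
\]
If $q>4$, the single estimator $\widehat\kappa$ attains the infimum for all $P$ and all losses.
\end{cor}

The last statement does not extend to $q=4$.

\begin{res}\label{res:four}
Let $q=4$, $K=1$ and $\ell(x)=\min\{x^2,1\}$, and do not impose stationarity. For any $T$ and $k$, no estimator satisfies \eqref{eq:risk} for every $P\in\mathcal P$ and every $P_J\to P$.
\end{res}

\subsubsection{The Size of the Gain}

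The bound has a closed form in leading cases. The next assumption describes the true distribution. It is not known to the researcher, whose model is still $\mathcal P$.

\begin{hyp}\label{h3}
$(X,\mu),w_1,\dots,w_T$ are mutually independent, and each $\epsilon_t$ and $U_t$ has positive variance.
\end{hyp}

\begin{res}\label{res:closed}
Let Assumptions \ref{h1}, \ref{h2} and \ref{h3} hold with $k\ge2$, and let $\widetilde R_t=R_t-\E[R_t\mid U_t]$.
\begin{enumerate}
\item If there are no covariates and stationarity is not imposed, then
\[
V^{-1}=\sum_{t=1}^T\frac{\Var(\widetilde\mu_t)}{\Var(U_t)},
\]
where $\widetilde\mu_t$ is the best linear predictor of $\mu_t$ from $(\widetilde R_s)_{s\ne t}$.
\item Suppose instead that VA is constant over time, the $w_t$ are identically distributed, $\E[X]=0$, and $\E[X_t\mu_t]=\sigma_\mu^2\pi$ for all $t$. Here $\sigma_\mu^2,\sigma_\epsilon^2,\sigma_U^2$ denote the variances of $\mu_t,\epsilon_t,U_t$. Let $M=\E[\ddot X'\ddot X]$ and
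\[
\mathcal V(x)=\frac{\sigma_U^2}{T\sigma_\mu^2}\left(1+\frac{x\,\sigma_\epsilon^2}{(T-1)\sigma_\mu^2}\right)+\sigma_U^2\,\pi'M^{-1}\pi .
\]
Then
\[
V=\mathcal V(1-\varrho^2)\qquad\text{and}\qquad\sigma_*^2=\sigma^2=\mathcal V(1+\rho^2),
\]
where $\rho$ is the correlation of $\epsilon_t$ and $U_t$, and $\varrho^2=\Var(\E[\epsilon_t\mid U_t])/\sigma_\epsilon^2\ge\rho^2$. In the larger model with $k=1$, the bound is $\mathcal V(1+\rho^2)$.
\end{enumerate}
\end{res}

In Point 1 the efficient instrument is still a leave-year-out predictor of VA. It is built from scores that have first been purged of the noise that the residual $U_s$ reveals.

In Point 2, optimal GMM gains nothing over multi-step OLS, while $\widehat\kappa$ gains whenever $\varrho\ne0$. With $\pi=0$, the ratio $\sigma_*^2/V$ diverges as $\rho^2\to1$ and $\sigma_\epsilon^2/\sigma_\mu^2\to\infty$, even with Gaussian errors. Deeb's simulation design has $T=10$, $\sigma_\mu^2=0.01$, $\sigma_\epsilon^2=1.08/30$ and $\rho^2=81/82$. At these values and $\pi=0$,
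\[
\frac{V}{\sigma_*^2}\le\frac{1+0.4\,(1/82)}{1+0.4\,(163/82)}<0.56 .
\]

\section{Conclusion}

I have found the smallest asymptotic variance with which the effect of VA on long-run outcomes can be estimated in the model of \citet{deeb}, and an estimator that attains it. In Point 2 of Result \ref{res:closed} the whole gain comes from the independence of the errors across years. A researcher who doubts that assumption should take $k=1$, for which the estimator is again optimal. The results are asymptotic and concern class-level data. They do not cover within-class variation, or smaller models in which the errors are known to be independent of VA.

\appendix
\section{Proofs}

\subsection{Proof of Result \ref{res:id}}

The assumptions give mean zero to $R$, $U$, $\ddot X'R$ and $\ddot X'U$. For $s\ne t$ they also give $\E[R_sU_t]=0$ and $\E[R_sR_t]=\E[\mu_s\mu_t]$. Hence $\E[m_0]=0$. Each $m_S$ is a product of at least two independent centered factors. Differentiating in $c_t$ removes only one of them, so $\E[m_S]=0$ and $\E[\nabla_cm_S]=0$.

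Since $\ddot X'X=\ddot X'\ddot X$, the linear system
\[
\E[R^{obs}-X\beta]=0,\qquad\E[\ddot X'(R^{obs}-X\beta)]=0
\]
has full column rank, and its solution is $\beta_0$. The same system with $Y^{obs}$ gives $\beta_0^Y$. Then $\kappa_0$ solves
\[
\E[R_s(Y_t^{obs}-X_t'\beta_0^Y)]=\kappa\,\E[R_sR_t],\qquad s\ne t,
\]
where some coefficient of $\kappa$ is nonzero. Solving the three systems by least squares defines the required smooth function.

For a direction $h=(h_\beta,h_\gamma,h_\kappa)$ let $d=h_\gamma+h_\kappa\beta_0$. The derivatives of $R(\theta)$ and $U(\theta)$ in this direction are
\begin{equation}\label{eq:deriv}
-Xh_\beta\qquad\text{and}\qquad-Xd-h_\kappa R .
\end{equation}
Suppose $Gh=0$. The moments $(R,\ddot X'R)$ give $h_\beta=0$, and $(U,\ddot X'U)$ give $d=0$. The moments $R_sU_t$ then give $h_\kappa=0$.

Finally, $\sigma_*^2$ is the minimum in \eqref{eq:V} over combinations of Deeb's moments. These are $\ddot X'R$, $\ddot X'U+\kappa_0\ddot X'R$, and $T-1$ sums of terms $R_sU_t$ with $s\ne t$. All are linear in $m_0$, so $V\le\sigma_*^2$. The inequality $\sigma_*^2\le\sigma^2$ is his Theorem 2. \QED

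\subsection{Proof of Theorem \ref{thm:upper}}

Let $P_J\to P$. A subscript $J$ marks population objects at $P_J$, and stochastic orders refer to $P_J$. Let $a_J$ and $V_J$ be given by \eqref{eq:ridge} at $P_J$ with $\lambda=\lambda_J$.

\medskip\noindent\emph{Step 1: Population quantities.} On bounded sets of $(\theta,c)$, the function $m$ and its first two derivatives are continuous and bounded in norm by $C(1+\|Z\|^2)$. Also $\|Z\|^4$ is uniformly integrable along $P_J$. Using an almost surely convergent representation of $P_J$, we get $(\theta_J,c^0_J,G_J,\Omega_J)\to(\theta_0,c^0,G,\Omega)$ in norm. Thus $V_\lambda(P_J)\to V_\lambda(P)$ for each fixed $\lambda$. Since $V_\lambda$ is increasing in $\lambda$,
\begin{equation}\label{eq:usc}
\limsup_JV_J\le V(P).
\end{equation}

\noindent\emph{Step 2: Expansion.} For i.i.d.\ centered elements $\xi_j$ of a Hilbert space and $1\le p\le2$, symmetrization gives $\E\|\sum_j\xi_j\|^p\le2^pJ\,\E\|\xi_1\|^p$. Let $\overline m=J^{-1}\sum_jm(Z_j,\theta_J,c_J^0)$. With $p=2$, the inequality and the derivative bounds show that $\overline m$, $\widetilde\theta-\theta_J$, $\widehat c-c_J^0$ and $\widehat G-G_J$ are $O_p(J^{-1/2})$. So is the sample mean of $\nabla_cm$, by Result \ref{res:id}. With $p=\min\{q/4,2\}$ and the Hilbert--Schmidt norm, they show that $\widehat\Omega-\Omega_J=O_p(J^{-r})$.

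A Taylor expansion now gives $J^{-1}\sum_j\widehat m_j=\overline m+\widehat G(\widetilde\theta-\theta_J)+O_p(J^{-1})$. With probability tending to one $\widehat G$ is injective, and then $\widehat G^*\widehat a=e$. Therefore
\begin{equation}\label{eq:exp}
\widehat\kappa-\kappa_J=-\ip{\widehat a}{\overline m}+\|\widehat a\|\,O_p(J^{-1}).
\end{equation}

\noindent\emph{Step 3: The weights.} Let $\Sigma=\Omega_J+\lambda_JI$ and $\mathcal I=G_J^*\Sigma^{-1}G_J$. Since $\mathcal I\ge G_J^*G_J/\|\Sigma\|$, the inverse of $\mathcal I$ is bounded. Define
\begin{gather*}
y=\mathcal I^{-1/2}e,\qquad\Gamma=\Sigma^{-1/2}G_J\mathcal I^{-1/2},\qquad\widehat\Gamma=\Sigma^{-1/2}\widehat G\mathcal I^{-1/2},\\
\Delta=\big(I+\Sigma^{-1/2}(\widehat\Omega-\Omega_J)\Sigma^{-1/2}\big)^{-1}.
\end{gather*}
Then $\Gamma^*\Gamma=I$, $V_J=\|y\|^2$ and $a_J=\Sigma^{-1/2}\Gamma y$, while
\[
\widehat V=y'(\widehat\Gamma^*\Delta\widehat\Gamma)^{-1}y,\qquad\widehat a=\Sigma^{-1/2}\Delta\widehat\Gamma(\widehat\Gamma^*\Delta\widehat\Gamma)^{-1}y .
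\]
Both $\Delta-I$ and $\widehat\Gamma-\Gamma$ are $O_p(J^{-r}\lambda_J^{-1})$. Hence $\widehat V/V_J\to1$ in probability, and
\[
\|\widehat a-a_J\|=O_p\big(J^{-r}\lambda_J^{-3/2}\big)V_J^{1/2}=o_p\big(V_J^{1/2}\big).
\]
Since $\|a_J\|^2\le V_J/\lambda_J$ and $J\lambda_J\to\infty$, equation \eqref{eq:exp} becomes
\[
\sqrt{J/V_J}\,(\widehat\kappa-\kappa_J)=-J^{-1/2}\sum_j\xi_j+o_p(1),\qquad\xi_j=V_J^{-1/2}\ip{a_J}{m(Z_j,\theta_J,c^0_J)}.
\]

\noindent\emph{Step 4: The limit.} The $\xi_j$ are centered, with variance $v_J=\ip{a_J}{\Omega_Ja_J}/V_J\le1$. For $p=\min\{q/4,2\}$,
\[
J^{1-p}\,\E|\xi_1|^{2p}\le C(J^r\lambda_J)^{-p}\to0 .
\]
This implies the Lindeberg condition. Along any subsequence on which $v_J\to v$, the normalized sum therefore converges to $\mathcal N(0,v)$ with $v\le1$. Together with \eqref{eq:usc}, this proves Point 2. If $P_J=P$, then $V\le v_JV_J\le V_J\to V$, which proves Point 1.

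If $q=4$ and $\lambda$ is fixed, uniform integrability gives $\widehat\Omega-\Omega_J=o_p(1)$ and the Lindeberg condition. The same steps then apply, with $V_J\to V_\lambda(P)$. \QED

\subsection{Proof of Result \ref{res:complete}}

Write $\E^\circ$ for expectation under $\nu^\circ$, and $w_S=(w_t)_{t\in S}$.

\medskip\noindent\emph{Step 1: Submodels.} Let $\chi$ be the finite vector that lists
\[
1,\quad\mu,\quad\mu'A\mu\ \ (A\text{ in a basis of }\mathcal S^\perp),\quad\ddot X'\mu,\quad\ddot X'\epsilon,\quad\ddot X'U,\quad\epsilon_sw_t\ \ (s\ne t).
\]
Let $\mathcal B_0$ be the linear space of bounded functions $b(X,\mu,w)$ with two properties: $\E^\circ[b\,w_t\mid\mu]=0$ for all $t$, and $\E^\circ[b\mid w_S]$ is a sum of functions of single $w_t$ whenever $|S|\le k$. Let $\mathcal B=\{b\in\mathcal B_0:\E^\circ[b\chi]=0\}$. For $b\in\mathcal B$ put $b_t=\E^\circ[b\mid w_t]$ and
\begin{equation}\label{eq:path}
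d\nu_\tau=d\nu+\Big(\tau b+\sum_{2\le|S|\le k}\tau^{|S|}\prod_{t\in S}b_t\Big)d\nu^\circ .
\end{equation}

I claim that $\nu_\tau$ satisfies the assumptions for small $|\tau|$. By (b), $d\nu_\tau/d\nu=1+O(\tau)$ uniformly. So $\nu_\tau$ is nonnegative, has finite moments of order $q$, and satisfies the rank conditions.

Each product in \eqref{eq:path} has at least two independent centered factors. It is therefore orthogonal under $\nu^\circ$ to every integrable function of $(X,\mu)$ and a single $w_t$. Together with the definition of $\mathcal B$, this shows that $\nu_\tau$ has mass one and satisfies Points 1 and 2 of Assumption \ref{h1} and Points 3 and 4 of Assumption \ref{h2}.

For $|S|\le k$, the vector $w_S$ has the same distribution under $\nu$ and $\nu^\circ$. Relative to that distribution, its density under $\nu_\tau$ is $\prod_{t\in S}(1+\tau b_t)$. This proves independence. The conditions $\E[\epsilon_sw_t]=0$ follow from independence if $k\ge2$, and from $\E^\circ[b\chi]=0$ if $k=1$. This proves the claim.

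The submodel $P_{\theta_0,\nu_\tau}$ has the bounded score $s_b=\E[b\,d\nu^\circ/d\nu\mid Z]$. The rest of the proof uses only the orthogonality of $f$ to these scores.

\medskip\noindent\emph{Step 2: A functional equation.} View $f$ as a function of $(X,R,U)$. By (b), $f(X,\mu+\epsilon,U)$ lies in $L^2(\nu^\circ)$, and $\E^\circ[fb]=\E[fs_b]=0$ for $b\in\mathcal B$. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. So for some vector $l$, the function
\[
F=f(X,\mu+\epsilon,U)-l'\chi
\]
is orthogonal to $\mathcal B_0$ under $\nu^\circ$.

For every bounded $b$, the space $\mathcal B_0$ contains $b-\E^\circ[b\mid\mu,w]$. Hence $F$ is a function of $(\mu,w)$. Let $F=\sum_SF_S(\mu,w_S)$ be its Hoeffding decomposition in $w_1,\dots,w_T$ given $\mu$, so that $F_S$ integrates to zero in each $w_t$ with $t\in S$. Consider the test functions $\alpha(\mu)\prod_{t\in S}\psi_t(w_t)$, with bounded factors and $\E^\circ\psi_t=0$.
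\begin{itemize}
\item If $S$ is empty or $|S|>k$, they all lie in $\mathcal B_0$. So $F_S=0$.
\item If $S=\{t\}$, they lie in $\mathcal B_0$ when $\E^\circ[\psi_tw_t]=0$. Bounded functions are dense in any closed subspace of finite codimension. So $F_{\{t\}}=\alpha_t(\mu)'w_t$ for some square integrable $\alpha_t$.
\item If $2\le|S|\le k$, they lie in $\mathcal B_0$ when $\E^\circ\alpha=0$. So $F_S$ does not depend on $\mu$.
\end{itemize}
Adding back $l'\chi$ gives, $\nu^\circ$-almost everywhere,
\begin{equation}\label{eq:fe}
f(X,\mu+\epsilon,U)=l_1'\ddot X'\mu+l_2'\ddot X'\epsilon+l_3'\ddot X'U+p(\mu)+\sum_t\alpha_t(\mu)'w_t+\sum_{|S|\ge2}\Psi_S(w_S).
\end{equation}
Here $p$ is a polynomial of degree at most two whose quadratic part has its matrix in $\mathcal S^\perp$. Each $\Psi_S$ integrates to zero in each of its arguments. If $|S|>k$, then $\Psi_S=0$, unless $k=1$ and $S=\{s,t\}$. In that case $\Psi_S$ is a combination of $\epsilon_s\epsilon_t$, $\epsilon_sU_t$ and $\epsilon_tU_s$.

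\medskip\noindent\emph{Step 3: Solving the equation.} By (a), for almost every $X$ equation \eqref{eq:fe} holds for Lebesgue almost every $(\mu,w)$. Subtracting $l_2'\ddot X'R+l_3'\ddot X'U\in\mathcal M$ from $f$, we may assume $l_2=l_3=0$. For almost every pair $x_1,x_2$ of values of $X$, we then have
\[
f(x_1,r,u)-f(x_2,r,u)=l_1'(\ddot x_1-\ddot x_2)'\mu\quad\text{for almost every }(\mu,r,u).
\]
The left side is free of $\mu$ and the right side is linear in $\mu$, so both vanish. Thus $f=g(R,U)$ for some $g$. Also $\ddot Xl_1$ is constant, so the first term of \eqref{eq:fe} can be absorbed into $p$.

The density of $(\mu,w)$ under $\nu^\circ$ is positive and lower semicontinuous, hence bounded away from zero on compact sets. Every term of \eqref{eq:fe} is therefore locally integrable. Differentiate, in the sense of distributions, once in a coordinate of $\mu$ and twice in coordinates of $w$. Every term on the right vanishes. Hence all second derivatives of each $\partial g/\partial r_t$ vanish, so these functions are affine and
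\[
g(r,u)=l_0'r+r'B_1r+r'B_2u+\varphi(u),
\]
with $B_1$ symmetric and $\varphi(U)\in L^2(\nu^\circ)$.

Let $\varphi=\sum_S\varphi_S(U_S)$ be the Hoeffding decomposition under $\nu^\circ$, and compare the components of the two sides of \eqref{eq:fe}.
\begin{itemize}
\item The empty set gives $B_1\in\mathcal S^\perp$.
\item The set $\{t\}$ shows that $(B_1)_{tt}\epsilon_t^2+(B_2)_{tt}\epsilon_tU_t+\varphi_{\{t\}}(U_t)$ is affine in $w_t$. So $B_1$ and $B_2$ have zero diagonals, and $\varphi_{\{t\}}$ is a multiple of $U_t$.
\item If $|S|>k$, then $\varphi_S(U_S)$ is a combination of products $\epsilon_s\epsilon_t$ and $\epsilon_sU_t$. It does not depend on $\epsilon$, so it is zero.
\end{itemize}

\noindent\emph{Step 4: Conclusion.} We have shown that $f$ is the sum of a constant, a combination of the entries of $m_0$, and $\sum_{2\le|S|\le k}\varphi_S(U_S)$. By (b), this also holds $P$-almost surely.

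The functions $\ip{a}{\Phi(U_t)-c^0_t}$ are dense among the centered square integrable functions of $U_t$. Indeed, if such a function $\psi$ is orthogonal to all of them, then $\E[\psi(U_t)(\cos xU_t+\sin xU_t)]=0$ for all $x$. Using $x$ and $-x$, uniqueness of Fourier transforms gives $\psi=0$. For $|S|\le k$, the vector $U_S$ has the same product distribution under $P$ and $\nu^\circ$. Taking tensor products gives $\varphi_S\in\mathcal M$. The constant is zero because $\E f=0$. \QED

\subsection{Proof of Theorem \ref{thm:lower}}

\noindent\emph{Step 1: Interior distributions.} Let $s_\theta$ be the score in (c). For $b\in\mathcal B$ and a direction $h$, let $\theta_\tau=\theta_0+\tau h$ and $P_\tau=P_{\theta_\tau,\nu_\tau}\in\mathcal P$.

This path is differentiable in quadratic mean with score $h's_\theta+s_b$. To see this, let $W_\tau=(X,R(\theta_\tau),U(\theta_\tau))$ and view $s_b$ as a function of $W_0$. Then
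\[
dP_\tau/dP_{\theta_\tau,\nu}=1+\tau s_b(W_\tau)+O(\tau^2)
\]
uniformly. It suffices that $s_b(W_\tau)\sqrt{dP_{\theta_\tau,\nu}}\to s_b(W_0)\sqrt{dP}$ in $L^2$. If $s_b$ is continuous, this follows from (c) and dominated convergence. The general case follows by $L^2$ approximation with bounded continuous functions, because the distribution of $W_\tau$ under $P_{\theta_\tau,\nu}$ does not depend on $\tau$.

The true centering at $P_\tau$ is $c^0+O(\tau)$. Result \ref{res:id} at $P_\tau$ and a Taylor expansion give $\E_{P_\tau}[m(Z,\theta_0,c^0)]=-\tau Gh+o(\tau)$. The second moments of $m$ are bounded along the path, so the derivative of this mean is also the covariance of $m$ with the score. Thus
\begin{equation}\label{eq:info}
\E\big[\ip{a}{m}\,(h's_\theta+s_b)\big]=-h'G^*a\qquad\text{for all }a\in H .
\end{equation}

By \eqref{eq:info}, for each feasible $a$ the function $-\ip{a}{m}$ is an influence function of $\kappa$ relative to the linear space of these scores. The efficient influence function $\psi^*$ therefore exists, and $\E[\psi^{*2}]\le V$.

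Conversely, $\psi^*$ is orthogonal to every $s_b$. By the proof of Result \ref{res:complete}, it is the $L^2$ limit of functions $-\ip{a_n}{m}$. Equation \eqref{eq:info} gives $G^*a_n\to e$. Adding the vanishing term $G(G^*G)^{-1}(e-G^*a_n)$ makes $a_n$ feasible, so $V\le\E[\psi^{*2}]$. No larger family of submodels $P_\tau\to P$ can give a larger bound, by Point 2 of Theorem \ref{thm:upper}. This proves Point 1.

\medskip\noindent\emph{Step 2: Adding noise does not lower $V$.} Now let $P=P_{\theta_0,\nu}$ be any element of $\mathcal P$. Obtain $\nu^\delta$ by adding independent $\mathcal N(0,\delta^2)$ variables to each coordinate of $\mu$, $\epsilon$ and $U$. The assumptions still hold; for Point 4 of Assumption \ref{h2}, note that $I\in\mathcal S$. Let $P^\delta=P_{\theta_0,\nu^\delta}$, and let $m^\delta$, $G^\delta$ and $\Omega^\delta$ be its moment function, Jacobian and covariance.

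We have $\E\,\Phi(u+\delta N)=D_1\Phi(u)$, where $D_1$ is multiplication by $e^{-\delta^2x^2/2}$ in $H_1$. Let $D$ be the bounded operator on $H$ that acts as the identity on the block of $m_0$ and as $D_1^{\otimes|S|}$ on the block of $m_S$. No entry of $m_0$ contains the square of a coordinate of $(R,U)$. So for every value of $(X,R,U)$, averaging $m^\delta$ over the added noise gives $Dm$. The same holds for the derivatives in $R_t$ and $U_t$.

By \eqref{eq:deriv}, the only other way in which noise enters the Jacobian is through the factor $R_t$ that multiplies $\partial m^\delta/\partial U_t$. That partial derivative does not involve $R_t$, so this noise averages to zero. Hence $G^\delta=DG$.

If $a$ is feasible at $P^\delta$, then $D^*a$ is feasible at $P$, and Jensen's inequality gives $\E\ip{D^*a}{m}^2\le\E\ip{a}{m^\delta}^2$. Therefore
\begin{equation}\label{eq:noise}
V(P^\delta)\ge V(P).
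\end{equation}

Every distribution of the form $P^\delta$ satisfies (a). It also satisfies (c). Given the latent variables before noise is added, $R^{obs}$ is $\mathcal N(X\beta+\mu+\epsilon,2\delta^2I)$. Given also $R^{obs}$, the outcome $Y^{obs}$ is $\mathcal N(X\gamma+\kappa R^{obs}+U,\delta^2I)$. This joint model has a positive density that is smooth in $\theta$, with finite and continuous information, so it is differentiable in quadratic mean \citep[Lemma 7.6]{vdv}. That property is inherited by any measurable function of the data, here $Z$ \citep[Proposition A.5.5]{bkrw}.

\medskip\noindent\emph{Step 3: Reaching an interior distribution.} Fix $\delta$. For $0<\omega\le1$, let $Q^\omega$ be generated by $\theta_0$ and
\[
(1-\omega)\nu^\delta+\omega(\nu^\delta)^\circ=\big((1-\omega)\nu+\omega\nu^\circ\big)^\delta .
\]
Both components on the left satisfy the assumptions. They give the same distribution to $(X,\mu)$, and to $w_S$ for $|S|\le k$. The remaining restrictions are linear in the distribution, so $Q^\omega\in\mathcal P$. Conditions (a) and (c) hold by Step 2. The mixture has a Lebesgue density given $X$ and dominates $\omega(\nu^\delta)^\circ$, so (b) holds too. Thus $Q^\omega$ is interior.

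Let $G^\circ$ and $\Omega^\circ$ be the Jacobian and covariance at $Q^1$. All the $Q^\omega$ share the moment function $m^\delta$, so their Jacobians and covariances are the corresponding mixtures. Let $a$ be feasible at $Q^\omega$, with variance
\[
v=(1-\omega)\ip{a}{\Omega^\delta a}+\omega\ip{a}{\Omega^\circ a}.
\]
Equation \eqref{eq:info} at $Q^1$ and the Cauchy--Schwarz inequality give $\omega\|G^{\circ*}a\|\le C\sqrt{\omega v}$, where $C$ does not depend on $a$ or $\omega$. The element
\[
\bar a=(1-\omega)a+\omega\,G^\delta(G^{\delta*}G^\delta)^{-1}G^{\circ*}a
\]
is feasible at $P^\delta$, and $\ip{\bar a}{\Omega^\delta\bar a}^{1/2}\le(1+C'\sqrt\omega)\sqrt v$. With \eqref{eq:noise}, this gives
\[
V(Q^\omega)\ge(1+C'\sqrt\omega)^{-2}\,V(P).
\]
Choose first $\delta$ and then $\omega$ small. For each $n$ we obtain an interior $Q_n$ at Wasserstein distance less than $1/n$ from $P$, with $V(Q_n)\ge V(P)-1/n$.

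\medskip\noindent\emph{Step 4: The minimax bound.} I use Theorem 25.21 of \citet{vdv}. It states that if a parameter has efficient influence function $\psi^*$ relative to a linear space of scores, and $P_{\tau,s}$ is the path with score $s$, then every estimator satisfies
\[
\sup_{\mathcal F}\ \liminf_J\ \max_{s\in\mathcal F}\ \mathcal R_J(\check\kappa,P_{1/\sqrt J,\,s})\ge\E\,\ell\big(\E[\psi^{*2}]^{1/2}N\big),
\]
where $\mathcal F$ runs over finite sets of scores. Apply this at $Q_n$. The paths of Step 1 converge to $Q_n$ in the Wasserstein distance, so they eventually lie in the set $\mathcal P_n$ of elements of $\mathcal P$ within $1/n$ of $P$. Hence
\[
\liminf_J\ \sup_{Q\in\mathcal P_n}\mathcal R_J(\check\kappa,Q)\ge\E\,\ell\big(\sqrt{V(Q_n)}\,N\big).
\]
Let $n=n(J)$ grow slowly enough, and choose $P_J\in\mathcal P_{n(J)}$ with risk within $1/J$ of the supremum. This proves Point 2. \QED

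\subsection{Proof of Result \ref{res:four}}

Let $\zeta_1,\zeta_2$ be random signs and $U\sim\mathcal N(0,I_T)$, all independent. Set $\beta=\gamma=0$, $\epsilon=0$, $v=(1,-1,0,\dots,0)'$, and
\[
\mu=(\zeta_1,\zeta_1-\zeta_2,0,\dots,0)',\qquad Y^{obs}=\kappa\mu+U,\qquad X=(1+\delta\zeta_1\zeta_2Y_2^{obs})\,v .
\]
Call the resulting distribution $Q_{\delta,\kappa}$. It satisfies all the assumptions, except that $\E[\ddot X'\mu]=\delta\kappa$. In particular $Q_{\delta,0}\in\mathcal P$.

At $Q_{\delta,0}$ with $\delta>0$, the combination of moments
\[
R_1U_2-\delta^{-1}(\ddot X'R-v'R)+\delta\,v'R
\]
equals $\delta\zeta_2$. Its expected derivative is $2\delta-2\delta=0$ in $\beta$, zero in $\gamma$, and $-1$ in $\kappa$. So $V(Q_{\delta,0})\le\delta^2$.

Suppose $\check\kappa$ satisfies \eqref{eq:risk} at every $Q_{\delta,0}$. If $\delta_J\to0$ slowly enough, then $\sqrt J\check\kappa\to0$ in probability under $Q_{\delta_J,0}$. The data are a function of $(\zeta_1,\zeta_2,Y^{obs})$ that does not depend on $\kappa$, and a Gaussian shift of order $J^{-1/2}$ is contiguous. Hence $\sqrt J\check\kappa\to0$ in probability under $Q_{\delta_J,1/\sqrt J}$ as well.

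Modify the latter distribution as follows. With probability $\omega=\delta_J/J$, independently of everything else, replace $(X,\mu)$ by $(x\zeta_1v,-x\zeta_1v)$, where $x^2=(1-\omega)\sqrt J/2$. Call the implied distribution of the data $P_J$. Now
\[
\E[\ddot X'\mu]=(1-\omega)\delta_J/\sqrt J-2\omega x^2=0,
\]
and the other assumptions continue to hold for large $J$. So $P_J\in\mathcal P$ and $\kappa(P_J)=1/\sqrt J$. Since $\omega x^4\le\delta_J/4\to0$, we have $P_J\to Q_{0,0}$.

The probability that any of the $J$ teachers is modified is at most $\delta_J$. Therefore $\sqrt J(\check\kappa-\kappa(P_J))\to-1$ in probability under $P_J$, and the risk tends to one. This exceeds $\E\,\ell(\sqrt{V(Q_{0,0})}\,N)$. \QED

\subsection{Proof of Result \ref{res:closed}}

By \eqref{eq:deriv}, the derivative of $U_t(\theta)$ is a function of $(X,\mu,w_t)$. Each term of $\nabla_\theta m_S$ therefore contains a centered factor that is independent of the others, and $\E[\nabla_\theta m_S]=0$. So the weights on the $m_S$ in \eqref{eq:V} are unconstrained. Minimizing over them replaces $m_0$ by its residual from the projection on the closed span of the $m_S$.

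By the density argument in Step 4 of the proof of Result \ref{res:complete}, that span consists of the Hoeffding components of orders $2,\dots,k$ of functions of $U$. Let $g_t=\E[\epsilon_t\mid U_t]=\E[R_t\mid U_t]$. Then $\E[R_sU_t\mid U]=g_sU_t$ and $\E[R'AR\mid U]=g'Ag$, and both lie in the span. The other entries of $m_0$ have additive conditional means given $U$, so they are orthogonal to it. Thus $V$ is the optimal GMM variance for $m_0$, with its Jacobian unchanged, after $R_sU_t$ is replaced by $\widetilde R_sU_t$ and $R'AR$ by $R'AR-g'Ag$.

\medskip\noindent\emph{Point 1.} The moments $R$ and $U$ have zero Jacobian and are uncorrelated with the $\widetilde R_sU_t$, so they receive no weight. The remaining combinations are $\sum_tz_tU_t$, with $z_t$ linear in $(\widetilde R_s)_{s\ne t}$. Since $\E[(\epsilon_t-g_t)U_t]=0$, the summands are uncorrelated and the variance is $\sum_t\E[z_t^2]\Var(U_t)$. Up to sign, the constraint is $\sum_t\E[z_t\widetilde\mu_t]=1$. By the Cauchy--Schwarz inequality, the best $z_t$ is proportional to $\widetilde\mu_t/\Var(U_t)$. This gives the formula.

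\medskip\noindent\emph{Point 2.} The matrix of ones lies in $\mathcal S$, so the entries of each $A$ sum to zero. By \eqref{eq:deriv}, the expected derivatives of $R$, $U$ and $R'AR$ are then zero. Those of $\ddot X'R$, $\ddot X'U$ and each $R_sU_t$ are $-Mh_\beta$, $-Md$ and $-\sigma_\mu^2(\pi'd+h_\kappa)$. Up to sign, the combination
\[
\psi=\frac{\sum_{s\ne t}\widetilde R_sU_t}{T(T-1)\sigma_\mu^2}-\pi'M^{-1}\ddot X'U
\]
is therefore feasible. Any other feasible combination differs from it by a combination of $R$, $U$, the terms $R'AR-g'Ag$, and differences between terms $\widetilde R_sU_t$.

The first term of $\psi$ is uncorrelated with $R$ and $U$ by independence, and with the other two types of term by symmetry across years. Since $\E[\ddot X_t]=\E[\ddot X_t\mu_t]=0$, the second term of $\psi$ is uncorrelated with all of these and with the first term. Hence $V=\Var(\psi)$.

We have $\Var(\ddot X'U)=\sigma_U^2M$ and
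\[
\Var\Big(\sum_{s\ne t}R_sU_t\Big)=T(T-1)^2\sigma_\mu^2\sigma_U^2+T(T-1)\big(\sigma_\epsilon^2\sigma_U^2+\E[\epsilon_tU_t]^2\big).
\]
Replacing $R$ by $\widetilde R$ changes $\sigma_\epsilon^2$ to $(1-\varrho^2)\sigma_\epsilon^2$ and $\E[\epsilon_tU_t]$ to zero. So $V=\mathcal V(1-\varrho^2)$.

The same argument with $g$ set to zero shows that the best combination of $m_0$ alone has variance $\mathcal V(1+\rho^2)$. This is the bound for $k=1$, and it is a lower bound for $\sigma_*^2$.

It remains to compute $\sigma^2$. By the normal equations for the predictor, multi-step OLS is the instrumental variables estimator whose instrument is the leave-year-out predictor. Estimating the predictor's weights has no first-order effect, since $\E[R_sU_t]=0$ for $s\ne t$. Here the population weights are equal across years. The influence function is thus $\psi$ with $R$ in place of $\widetilde R$, and $\sigma^2=\sigma_*^2=\mathcal V(1+\rho^2)$. \QED

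\end{document}
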